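# Completeness and universality of vacuum bubbles and fissures in collective motion with competing attraction and repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a continuum model for agents with short-range repulsion and long-range attraction, the uniform state loses stability along a vertical branch, past which vacuum regions open. Clifton et al. constructed symmetric bubbles and fissures near this transition for two trigonometric potentials in the plane. For these potentials we find all equilibria and their Morse indices, at every strength of attraction and without symmetry assumptions. We then show that, near the transition, the list of equilibria and their scaling laws depend only on the critical wave vectors. This holds for integrable potentials, in any dimension, whenever those vectors are linearly independent or form a hexagonal triad. We also exclude patterns of lower symmetry in the presence of noise.

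## 1 Introduction

We consider a density of agents on a flat torus that evolves according to
$$u_t=\nabla\cdot\big(u\,\nabla(u-\mu V*u)\big),\qquad x\in\Omega=\mathbb R^n/\Lambda. \tag{1.1}$$
Here $\mu>0$, and $V\in L^1(\Omega)$ is even and, without loss of generality, has mean zero. We write $\langle f\rangle$ for the average over $\Omega$, and set $\langle f,g\rangle=\langle fg\rangle$, $\|f\|^2=\langle f^2\rangle$, $f_\pm=\max(\pm f,0)$, and $Ku=\mu V*u$.

Equation (1.1) is a gradient flow for the energy $\frac12\langle u,(1-K)u\rangle$ on $\mathcal M=\{u\in L^2: u\ge0,\ \langle u\rangle=1\}$. An *equilibrium* is a solution $u\in\mathcal M$ of the Euler–Lagrange equation
$$u=w_+,\qquad w=\rho+Ku,\qquad \rho\in\mathbb R. \tag{1.2}$$
Weaker notions of steady state are compared with (1.2) in §5. Equilibria are bounded, hence continuous: split $\mu|V|$ into a bounded part and a part $g$ with $\|g\|_{L^1}\le\frac12$, and iterate $u\le C+g*u$.

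Let $\chi$ be the indicator function of $\{w<0\}$. The *Morse index* of $u$ is the index of the second variation
$$\mathcal Q(\zeta)=\langle\zeta,(1-K)\zeta\rangle\quad\text{on}\quad\mathcal H=\{\zeta\in L^2:\ \chi\zeta=0,\ \langle\zeta\rangle=0\}.$$
The directional derivatives $\partial_eu=(1-\chi)\partial_ew$ lie in the kernel of $\mathcal Q$. We call $u$ *nondegenerate* if they span it.

We assume that $\hat V(k)=\int_\Omega Ve^{-ik\cdot x}dx$ has a positive maximum $1/\mu_*$ on the dual lattice, attained exactly at $\pm k_1,\dots,\pm k_m$. Put
$$\lambda=\frac{\mu}{\mu_*},\qquad \kappa=1-\frac1\lambda,\qquad \theta_j=k_j\cdot x,\qquad V_J=\sum_{j\in J}\cos\theta_j,\qquad V_0=\sum_{j=1}^m\cos\theta_j .$$
Let $E_J$ be the span of $\cos\theta_j$ and $\sin\theta_j$ for $j\in J$. Let $E=E_{\{1,\dots,m\}}$, with orthogonal projection $P$. We call $V$ *minimal* if $V=V_0$, in which case $K=\lambda P$. The two planar examples of [1] are minimal, with $\Lambda$ the period lattice of the phases

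- square lattice: $\theta_{1,2}=x_1\pm x_2$, where $\mu_*=1/\pi^2$;
- hexagonal lattice: $\theta_{1,2}=\pm x_1+x_2/\sqrt3$ and $\theta_3=-\theta_1-\theta_2$, where $\mu_*=1/(\sqrt3\pi^2)$.

The vertical branch at $\mu_*$ appears in [3,4], and phase transitions on tori are studied in [5]. In one dimension, Scheel and Stevens [2] proved a universal law for the opening of vacuum. Related classifications are known for radial chemotaxis [6] and for dipolar interaction on spheres [7].

The closest work is that of Clifton, Chavez, Madrigal, Warren, Yeung, and Scheel [1]. For the two potentials above and $\mu\gtrsim\mu_*$, they construct branches with maximal isotropy and compute the size of their vacuum regions. They also exhibit a second vertical branch at $2\mu_*$ on the square lattice. On numerical and heuristic grounds they expect that no other branches exist, that the local diagram does not depend on the potential, and that bubbles in dimension $n$ have radius of order $(\mu-\mu_*)^{1/(n+2)}$. We prove the following:

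1. For both minimal potentials, we obtain the entire bifurcation diagram, with Morse indices, for all $\mu$ (Theorems 1 and 2).
2. For general $V\in L^1$, we count the equilibria near $\mu_*$ exactly when the $k_j$ are independent or form a hexagonal triad. For arbitrary $k_j$, we construct a bubble with the predicted exponent (Theorem 3).
3. With noise, steady states of lower symmetry never exist on the hexagonal lattice. On the square lattice they are absent for weak noise below the second vertical branch (Theorem 4).

**Outline.** Minimal potentials are treated in §2, general potentials in §3, and noise in §4. We turn to other notions of steady state in §5 and to open questions in §6.

## 2 Vacuum Formation: Minimal Potentials

### 2.1 The Vertical Branch and the Equation for Shapes

For any $V$, write $P_\perp=1-P-\langle\cdot\rangle$ and $K=\lambda P+K_\perp$. By the Riemann–Lebesgue lemma there are $\lambda_1>1$ and $\sigma\in(0,1)$ with $K_\perp\le\sigma$ for $\lambda\le\lambda_1$. An equilibrium satisfies $uw=u^2$ and $\langle w\rangle=1-\langle w_-\rangle$. Computing $\langle u-1,w\rangle$ in two ways gives
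$$\langle w_-\rangle+\langle P_\perp u,(1-K_\perp)P_\perp u\rangle=(\lambda-1)\|Pu\|^2. \tag{2.1}$$
Thus $u\equiv1$ if $\lambda<1$. For $\lambda=1$, the equilibria are the nonnegative elements of $1+E$.

For the rest of this section, $V$ is minimal and $\lambda>1$. Nonconstant equilibria are then the functions $(\phi-h)_+$, with $0\ne\phi\in E$, that satisfy $P(\phi-h)_+=\phi/\lambda$. The mass is normalized by scaling $(\phi,h)$. This equation splits into
$$\langle(\phi-h)_+,\phi\rangle=\|\phi\|^2/\lambda, \tag{2.2}$$
$$\langle(\phi-h)_+,\psi\rangle=0\quad\text{for all }\psi\in E,\ \psi\perp\phi. \tag{2.3}$$
As $h$ runs from $\min\phi$ to $\max\phi$, the left side of (2.2) falls from $\|\phi\|^2$ to $0$, with derivative $-\langle 1_{\phi>h}\phi\rangle<0$. So each $\phi$ and each $\lambda>1$ determine exactly one level $h\in(\min\phi,\max\phi)$, which increases with $\lambda$. It remains to solve (2.3). By symmetry, (2.3) holds at every level for $\phi=\cos\theta_j$ and $\phi=\pm V_0$ on both lattices.

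Let $\Omega_0=\{\phi>h\}$, and let $\Pi$ be the orthogonal projection onto $\mathcal H$. The operators $\Pi P\Pi$ and $\mathcal C=P\Pi P|_E$ have the same nonzero eigenvalues. Hence the Morse index and the nullity count the eigenvalues of $\mathcal C$ that are greater than, and equal to, $1/\lambda$. Explicitly,
$$\langle\psi,\mathcal C\psi\rangle=\langle1_{\Omega_0}\psi^2\rangle-\langle1_{\Omega_0}\psi\rangle^2/\langle1_{\Omega_0}\rangle .$$
The translation modes $\partial_e\phi$ have eigenvalue $1/\lambda$. The mean of $\phi$ over $\Omega_0$ exceeds both $h$ and $0$, so (2.2) gives
$$\langle\phi,\mathcal C\phi\rangle<\|\phi\|^2/\lambda. \tag{2.4}$$

### 2.2 Two Inequalities

On both lattices, set $s=\theta_3=-\theta_1-\theta_2$. Up to translation and relabeling, an element of $E$ with at least two modes has the form
$$\phi=A_1\cos\theta_1+A_2\cos\theta_2+A_3\cos(s-\gamma),\qquad A_1,A_2>0,\quad A_3\ge0,$$
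with $A_3=0$ on the square lattice. Write $A_1+A_2e^{is}=R(s)e^{i\beta(s)}$ and $y=\theta_1+\beta(s)$. The coordinates $(s,y)$ preserve measure, and
$$\phi-h=b(s)+R(s)\cos y,\qquad b=A_3\cos(s-\gamma)-h,\qquad R^2=A_1^2+A_2^2+2A_1A_2\cos s. \tag{2.5}$$
Assume $\min\phi<h<\max\phi$. The continuous function $z=b/R$ on $(-\pi,\pi)$ then exceeds $-1$ somewhere and is less than $1$ somewhere. It therefore takes a value in $(-1,1)$.

The first lemma is a two-point reflection argument, of the kind familiar from polarization [8].

**Lemma 2.1 (Phase).** *If $\sin\gamma\neq0$, then $\langle(\phi-h)_+\sin(s-\gamma)\rangle$ has the sign of $-\sin\gamma$.*

**Proof.** Let $M(b,R)$ be the average of $(b+R\cos y)_+$ over $y$. It is nondecreasing in $R$, and strictly increasing where $R>|b|$. The quantity in question equals
$$\frac1{2\pi}\int_0^\pi\Big[M\big(b,R(\gamma+\xi)\big)-M\big(b,R(\gamma-\xi)\big)\Big]\sin\xi\,d\xi,\qquad b=A_3\cos\xi-h. \tag{2.6}$$
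Now $R(\gamma+\xi)^2-R(\gamma-\xi)^2=-4A_1A_2\sin\gamma\sin\xi$, and $|b|<R$ on an open set of $s$. ∎

For amplitudes we use an identity. The parts of $\cos\theta_1$ and $\cos\theta_2$ that are even in $y$ are $(A_1+A_2\cos s)R^{-1}\cos y$ and $(A_2+A_1\cos s)R^{-1}\cos y$. Integrating by parts in $y$ gives, for Lipschitz $g$,
$$\big\langle g(\phi)\,(A_1\cos\theta_2-A_2\cos\theta_1)\big\rangle=(A_1^2-A_2^2)\,\big\langle g'(\phi)\sin^2y\,\cos s\big\rangle. \tag{2.7}$$
The test function on the left is orthogonal to $\phi$. For $g=(\cdot-h)_+$, the last factor is
$$I(h)=\langle1_{\phi>h}\sin^2y\,\cos s\rangle .$$

**Lemma 2.2 (Amplitudes).**

*(i) If $A_3=0$, then $I(h)$ has the sign of $h$, and $I(0)=0$.*

*(ii) If $\gamma=0$, $A_1\ge A_2$, and $A_3\geq A_2$, then $I(h)>0$.*

**Proof.** In both cases,
$$I(h)=\frac1\pi\int_0^\pi W(z(s))\cos s\,ds,\qquad W(z)=\frac1\pi\int_{-1}^1 1_{\xi<z}\sqrt{1-\xi^2}\,d\xi .$$
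On $(0,\pi)$, the function $R$ decreases strictly from $A_1+A_2$ to $|A_1-A_2|$.

In case (i), $z=-h/R$ is decreasing for $h>0$, increasing for $h<0$, and zero for $h=0$. It enters $(-1,1)$, where $W$ is strictly increasing. This proves (i).

In case (ii), let $S_\xi=\{s\in(0,\pi): z(s)<\xi\}$, so that
$$I(h)=-\frac1{\pi^2}\int_{-1}^1\sqrt{1-\xi^2}\int_{S_\xi}\cos s\,ds\,d\xi .$$
The function $z$ is nonconstant and enters $(-1,1)$. Hence $S_\xi$ is neither empty nor all of $(0,\pi)$ for an interval of values $\xi\in(-1,1)$. It suffices to show that the inner integral is negative for every $\xi\in(-1,1)$ with this property.

Express $\cos s$ through $R^2$. The condition $z<\xi$ becomes $|R-R_\xi|<\Delta$ for some $\Delta>0$, where
$$R_\xi=\xi A_1A_2/A_3<A_1 .$$
So $S_\xi$ is an interval $(s_1,s_2)$, and the inner integral is $\sin s_2-\sin s_1$. If $s_2=\pi$, this is negative.

If $s_2<\pi$, then $R(s_2)=R_\xi-\Delta>A_1-A_2$ and $R(s_1)\le R_\xi+\Delta$. Consequently $0<R_\xi<A_1$ and $\Delta<A_2$, which gives
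$$R(s_1)^2+R(s_2)^2\le2R_\xi^2+2\Delta^2<2(A_1^2+A_2^2).$$
This says $\cos s_1+\cos s_2<0$, that is, $s_1+s_2>\pi$. Therefore $\sin s_2<\sin s_1$. ∎

When $A_1=A_2$ and $s\in(-\pi,\pi)$, we have $\theta_{1,2}=\pm y-s/2$. Thus
$$\cos\theta_1-\cos\theta_2=2\sin y\sin\tfrac s2,\qquad \sin\theta_1-\sin\theta_2=2\sin y\cos\tfrac s2 .$$
Both functions have norm one. For $\phi=V_0$, both are eigenvectors of $\mathcal C$ by symmetry, and the second is a translation mode. It follows that
$$\cos\theta_1-\cos\theta_2\quad\text{has eigenvalue}\quad 1/\lambda-4I(h). \tag{2.8}$$

### 2.3 Square Lattice Symmetry

**Theorem 1 (All equilibria — square lattice).** *Let $V=\cos\theta_1+\cos\theta_2$ and $\lambda>1$.*

*(i) For $\lambda\neq2$ there are exactly three nonconstant equilibria up to translation. They are multiples of $(\phi-h)_+$, with $h$ determined by (2.2), and $h$ has the sign of $\lambda-2$. They are nondegenerate, with the following Morse indices.*

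| | $\phi$ | $1<\lambda<2$ | $\lambda>2$ |
|---|---|---|---|
| fissures | $\cos\theta_1$, $\cos\theta_2$ | 0 | 2 |
| bubbles ($\lambda<2$), clusters ($\lambda>2$) | $V_0$ | 1 | 0 |

*(ii) For $\lambda=2$ the nonconstant equilibria are exactly $\phi_+/\langle\phi_+\rangle$, with $0\neq\phi\in E$.*

**Proof.** The shift by $(\pi,\pi)$ in $(\theta_1,\theta_2)$ changes the sign of every $\phi\in E$. Hence $P|\phi|=0$ and $P\phi_+=\phi/2$. So $h=0$ corresponds to $\lambda=2$ for every shape, which proves (ii) and the claim on the sign of $h$. If $h\ne0$ and both modes are present, then (2.3), (2.7), and Lemma 2.2(i) force $A_1=A_2$. This gives the list.

For $\phi=V_0$, the space $E$ splits into $\phi$, the translation modes, and $\cos\theta_1-\cos\theta_2$. The index and nondegeneracy follow from (2.4), (2.8), and Lemma 2.2(i).

For a fissure with $\Omega_0=\{|\theta_1|<\alpha\}$, the translation mode gives
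$$1/\lambda=(\alpha-\sin\alpha\cos\alpha)/\pi. \tag{2.9}$$
The modes $\cos\theta_2$ and $\sin\theta_2$ have eigenvalue $\alpha/\pi$. Its difference from $1/\lambda$ has the sign of $\cos\alpha=h$. The remaining mode is covered by (2.4). ∎

### 2.4 Hexagonal Lattice Symmetry

Following [1], we speak of *triangles* when $\phi=V_0$ and of *hexagons* when $\phi=-V_0$.

**Theorem 2 (All equilibria — hexagonal lattice).** *Let $V=\cos\theta_1+\cos\theta_2+\cos\theta_3$. For every $\lambda>1$ there are exactly five nonconstant equilibria up to translation. They are multiples of $(\phi-h)_+$, with $h$ determined by (2.2), and they are nondegenerate:*

1. *fissures, $\phi=\cos\theta_j$ for $j=1,2,3$, with Morse index 2;*
2. *triangles, $\phi=V_0$, with Morse index 0;*
3. *hexagons, $\phi=-V_0$, with Morse index 3.*

The list is a consequence of the following statement, in which one test function works at all levels.

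**Proposition 2.3 (No other shapes).** *Suppose $\phi\in E$ is not a translate of a multiple of some $\cos\theta_j$ or of $V_0$. Then there is $\psi\in E$ with $\psi\perp\phi$ and $\langle(\phi-h)_+,\psi\rangle>0$ for all $h\in(\min\phi,\max\phi)$.*

**Proof.** If exactly two modes are present, label them so that $A_3=0$. We may then choose $\gamma=\pi/2$ and apply Lemma 2.1.

If all three are present, label them so that $A_1\ge A_3\ge A_2$. For $\sin\gamma\ne0$, use Lemma 2.1 again. For $\gamma=0$, the hypothesis gives $A_1>A_2$, and we use (2.7) with Lemma 2.2(ii).

For $\gamma=\pi$, a translate of $-\phi$ has $\gamma=0$. The same $\psi$ serves for $\phi$ and $-\phi$, since $(\phi-h)_+-(-\phi+h)_+=\phi-h$ is orthogonal to $\psi$. ∎

**Proof of Theorem 2.** Only the eigenvalues of $\mathcal C$ remain to be located. In the coordinates $\theta_{1,2}=\pm y-s/2$, $\theta_3=s$,
$$E=\big\{c_1\cos s+c_2\sin s+p(y)\cos\tfrac s2+q(y)\sin\tfrac s2:\ \ p,q\in\operatorname{span}(\cos y,\sin y)\big\}. \tag{2.10}$$
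For a fissure with $\Omega_0=\{|s|<\alpha\}$, the two $p$-modes have eigenvalue $(\alpha+\sin\alpha)/\pi$, and the two $q$-modes have eigenvalue $(\alpha-\sin\alpha)/\pi$. By (2.9), the former exceeds $1/\lambda$ and the latter is smaller. With (2.4), the index is 2 and the nullity is 1.

For $\phi=\pm V_0$, the operator $\mathcal C$ commutes with permutations of the phases and with $\theta\mapsto-\theta$. So it is scalar on each of four inequivalent irreducible subspaces:
$$\mathbb RV_0,\qquad \Big\{\sum c_j\cos\theta_j:\sum c_j=0\Big\},\qquad \mathbb R\sum\sin\theta_j,\qquad \Big\{\sum c_j\sin\theta_j:\sum c_j=0\Big\}.$$
The first is covered by (2.4), and the last consists of translation modes. For triangles, the second has eigenvalue below $1/\lambda$ by (2.8) and Lemma 2.2(ii). Comparing the third with the fourth shows that its eigenvalue is $1/\lambda+6B$, where
$$B=\langle1_{\Omega_0}\sin\theta_1\sin\theta_2\rangle=\tfrac12\big\langle1_{\Omega_0}\sin\theta_3(\sin\theta_1+\sin\theta_2)\big\rangle=-\big\langle1_{\Omega_0}\sin s\,\sin\tfrac s2\,\cos y\big\rangle .$$
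The sections of $\Omega_0$ at fixed $s$ are arcs centered at $y=0$, and they are proper arcs for an open set of $s$. Hence $B<0$, and triangles have index 0.

For hexagons, $\Omega_0$ is the complement of a superlevel set of $V_0$. Both $\sin^2y\cos s$ and $\sin\theta_1\sin\theta_2$ have mean zero, so both signs reverse. The index is $2+1$. ∎

**Remark 2.4 (Ground states).** Energy minimizers exist, because $Pu$ is bounded on $\mathcal M$, and they have index 0. For $\lambda>1$ they are therefore the triangles on the hexagonal lattice. On the square lattice they are the fissures for $\lambda<2$ and the clusters for $\lambda>2$.

**Remark 2.5 (Change of topology).** Triangles turn from bubbles into clusters at the saddle level $h=-1$, where $\Omega_0=\{|y|<\pi-|s|/2\}$. The translation mode gives
$$1/\lambda=4\big\langle1_{\Omega_0}\cos^2\tfrac s2\,\sin^2y\big\rangle=\tfrac34+\tfrac2{\pi^2}.$$
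This is $\mu-\mu_*\approx0.0029$, consistent with the numerical value $0.003$ reported in [1].

## 3 Vacuum Formation: General Potentials

We now allow any even $V\in L^1$ and single out two configurations of critical wave vectors:

- **(ind)** $k_1,\dots,k_m$ are linearly independent;
- **(hex)** $m=3$, $k_1+k_2+k_3=0$, and $k_1,k_2$ are independent.

Suppose $\hat V$ is a strictly decreasing function of $|k|$, as for Gaussians or for the Keller–Segel kernel $(1-\Delta)^{-1}$. Then one of the two conditions holds on every planar lattice, and (ind) holds on the cubic lattice in every dimension.

For a nonempty set $J$, let $\mathbb T_J$ be the image of $\Omega$ under $x\mapsto(\theta_j)_{j\in J}$. This is a flat torus of dimension $r=\operatorname{rank}(k_j)_{j\in J}$, which we equip with the metric $|\theta|^2=\sum_{j\in J}\theta_j^2$. With $B^r$ the unit ball of $\mathbb R^r$, define
$$\ell_J=\Big(\frac{(r+2)\,|\mathbb T_J|}{2\,|B^r|}\,\kappa\Big)^{1/(r+2)},\qquad \omega(\delta)=\sup_{|S|\le\delta}\int_S|V| . \tag{3.1}$$
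Note that $\omega(\delta)\to0$ as $\delta\to0$, and that $\omega(\delta)=O(\delta)$ for bounded $V$.

**Theorem 3 (Universal diagram and vacuum scaling).** *There are $C$ and $\lambda_0>1$, depending on $V$ and $\Lambda$, such that the following holds for $1<\lambda<\lambda_0$.*

*(i) Under (ind), there are exactly $2^m-1$ nonconstant equilibria up to translation: one, $u_J$, for each nonempty $J$. Its Morse index is $|J|-1$.*

*(ii) Under (hex), there are exactly five: fissures $u_{\{j\}}$ of index 2, hexagons $u_{\{1,2,3\}}$ of index 3, and triangles $u_\triangle$ of index 0.*

*(iii) For arbitrary critical wave vectors, there is at least one equilibrium $u_J$ with $J=\{1,\dots,m\}$. Its index is $2m-r-1$.*

*All these equilibria are nondegenerate and have $C^1$ free boundaries. Each $u_J$ is a function on $\mathbb T_J$. After a translation, $\|u_J-(1-V_J/|J|)\|_\infty\le C\ell_J^2$ and*
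$$\{|\theta|\le(1-C\eta)\ell_J\}\subset\{u_J=0\}\subset\{|\theta|\le(1+C\eta)\ell_J\},\qquad \eta=\ell_J^2+\omega(\ell_J^r). \tag{3.2}$$
*For triangles, put $\ell_\triangle=(16\sqrt3\pi\kappa)^{1/4}$. After a translation, $\|u_\triangle-(1+\frac23V_0)\|_\infty\le C\ell_\triangle$. The vacuum in $\mathbb T_{\{1,2,3\}}$ consists of two bubbles. Each satisfies (3.2) about its own center, with radius $\ell_\triangle$ and $\eta=\ell_\triangle+\omega(\ell_\triangle^2)$.*

**Remark 3.1 (Comparison with [1]).** We have $\ell_{\{j\}}^3=3\pi\kappa/2$ for fissures, $\ell^4_{\{1,2\}}=8\pi\kappa$ for square bubbles, and $\ell^4_{\{1,2,3\}}=8\sqrt3\pi\kappa$ for hexagons. With $\tilde\mu=\mu-\mu_*$ and the normalizations of §1, the leading-order radii and half-widths in the variable $x$ are:

| lattice | fissures | one bubble | triangles |
|---|---|---|---|
| square | $2^{-1/2}\pi(3\tilde\mu/2)^{1/3}$ | $(2\pi^3\tilde\mu)^{1/4}$ | none |
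| hexagonal | $3\cdot2^{-4/3}\pi\tilde\mu^{1/3}$ | $(6\pi^3\tilde\mu)^{1/4}$ | $(12\pi^3\tilde\mu)^{1/4}$ |

These are the values of [1], except that the hexagonal fissure is wider by the factor $3^{1/6}$ than stated there. For bounded $V$, the error terms have the same orders as in [1].

**Remark 3.2 (Maximal isotropy).** In (i) and (ii), consider a linear symmetry of $V$ and $\Lambda$ that preserves the type of an equilibrium. By uniqueness, it maps the equilibrium to a translate. Place the unique minimum of $Pu$ on $\mathbb T_J$ (for triangles, the unique maximum) at the origin. The translation is then trivial. So no branches with submaximal isotropy bifurcate.

The proof deforms $K$ to the minimal potential through
$$K_\tau=\lambda P+\tau K_\perp,\qquad 0\le\tau\le1 .$$
In §§3.1–3.3 we show that every equilibrium has one of the listed types and is nondegenerate, uniformly in $\tau$. The count is then carried out at $\tau=0$ in §3.4.

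### 3.1 Reduction and A Priori Estimates

We use a saddle-point reduction in the spirit of [9]. For $\phi\in E$, let $U_\tau(\phi)$ minimize the uniformly convex functional in
$$\mathcal F_\tau(\phi)=\frac{\|\phi\|^2}{2\lambda}+\min_{u\in\mathcal M}\Big\{\tfrac12\langle u,(1-\tau K_\perp)u\rangle-\langle\phi,u\rangle\Big\}.$$
The minimizer is unique, Lipschitz in $\phi$, and continuous in $\tau$. It is characterized by
$$u=(a+\phi+\tau K_\perp u)_+,\qquad\langle u\rangle=1,$$
for a unique constant $a$. Moreover $\nabla\mathcal F_\tau=\phi/\lambda-PU_\tau(\phi)$. Equilibria for $K_\tau$ thus correspond to critical points $\phi=Pw$ of $\mathcal F_\tau$. By uniqueness, $u$ is invariant under every translation that fixes $\phi$. In particular, $\phi\in E_J$ implies that $u$ is a function on $\mathbb T_J$.

Through §3.3 we consider an arbitrary sequence of nonconstant equilibria, with $\lambda\downarrow1$ and any values of $\tau$, and we pass to subsequences freely. Arguing by contradiction then gives each conclusion uniformly for $\lambda$ near 1 and $\tau\in[0,1]$. Set
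$$v=w_-,\qquad a=\langle w\rangle,\qquad\phi=Pw,\qquad D=-\min(a+\phi),\qquad\eta_0=\omega(\langle\chi\rangle).$$
Let $\nu$ be the probability measure proportional to $v\,dx$.

**Lemma 3.3 (Small vacuum).** *We have $\phi\to\phi_*$ with $\min\phi_*=-1$, and $0<D\to0$, $\eta_0\to0$, $a=1+O(D)$. The function $w$ is $C^1$, and for every direction $e$,*
$$\|w-a-\phi\|_\infty=O(\eta_0D),\qquad\|\nabla(w-\phi)\|_\infty=O(\eta_0)\,\|\chi\nabla\phi\|_\infty, \tag{3.3}$$
$$\kappa\|\partial_e\phi\|^2=(1+O(\eta_0))\,\langle\chi(\partial_e\phi)^2\rangle. \tag{3.4}$$
*Finally,*
$$\phi=-c\,V_0*\nu,\qquad c=2\langle v\rangle/\kappa\to2\|\phi_*\|^2 . \tag{3.5}$$

**Proof.** Insert $u=w+v$ into $w=\rho+K_\tau u$ and project. With $G=(1-\tau K_\perp)^{-1}-1$, this gives
$$w=a+\phi+Gv,\qquad a=1-\langle v\rangle,\qquad Pv=-\kappa\phi. \tag{3.6}$$
Here $v\neq0$, since otherwise $u\equiv1$.

By Wiener's lemma, $G$ is convolution with an $L^1$ function, whose norm is bounded uniformly in $(\lambda,\tau)$. Since $G=\tau K_\perp+\tau GK_\perp$, the integral of the absolute value of this function over a set $S$ is at most $C\omega(|S|)$. For $f$ supported in $S$, we obtain
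$$\|Gf\|_\infty\le C\omega(|S|)\|f\|_\infty,\qquad\|1_SGf\|\le C\omega(|S|)\|f\|, \tag{3.7}$$
the second bound by Schur's test.

Since $Pu$ is bounded on $\mathcal M$, we may assume $\phi\to\phi_*$, and (2.1) gives $\langle v\rangle=O(\kappa)$. Hence $w\to1+\phi_*$ in $L^1$, and $1+\phi_*\geq0$. The zero set of this trigonometric polynomial is null, so $\langle\chi\rangle\to0$.

Now (3.7) gives $\|w-a-\phi\|_\infty\le C\eta_0\|v\|_\infty$. As $\|v\|_\infty=-\min w$, we find $\|v\|_\infty=(1+O(\eta_0))D$. This proves the first part of (3.3), together with $0<D\to0$, $\min\phi_*=-1$, and $a=1+O(D)$.

The difference between $v$ and a translate of $v$ is supported on a set of at most twice the measure of $\{w<0\}$. Applying (3.7) to such differences shows that $w$ is Lipschitz. Differentiating (3.6) gives
$$\partial_ew=\partial_e\phi-G\chi\,\partial_ew,\qquad P\chi\,\partial_ew=\kappa\,\partial_e\phi .$$
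The first equation shows that $\partial_e w$ is continuous. With (3.7), it also yields the second part of (3.3), and
$$\|\chi\partial_ew-\chi\partial_e\phi\|\le C\eta_0\|\chi\partial_e\phi\|.$$
Pairing the second equation with $\partial_e\phi$ now gives (3.4).

Finally, $Pv=2\langle v\rangle V_0*\nu$, and $\kappa\|\phi\|^2=-\langle v\phi\rangle=(1+o(1))\langle v\rangle$. This is (3.5). ∎

**Lemma 3.4 (Reduced second variation).** *Put $\Gamma(\psi)=\langle\chi\psi^2\rangle/(\kappa\|\psi\|^2)$. Suppose $E_\pm\subset E$ are subspaces with $\limsup\max_{E_-}\Gamma<1$ and $\liminf\min_{E_+}\Gamma>1$. Then the nullity of $\mathcal Q$ is eventually at most*
$$d=\dim E-\dim E_+-\dim E_- .$$
*If there are $d$ independent translation modes, then $u$ is nondegenerate with index $\dim E_-$.*

**Proof.** Let $T=\chi(P_\perp+G)\chi$, acting on $L^2(\{w<0\})$. By (3.7), $T=1+o(1)$ in operator norm. For $\psi\in E$, put
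$$g=T^{-1}\chi\psi,\qquad\zeta_\psi=\psi-(P_\perp+G)g .$$
Then $\zeta_\psi\in\mathcal H$, $P\zeta_\psi=\psi$, and $(1-K_\tau)\zeta_\psi=(1-\lambda)\psi-P_\perp g$. So $\zeta_\psi$ is $\mathcal Q$-orthogonal to $\mathcal H\cap\ker P$, on which $\mathcal Q\geq(1-\sigma)\|\cdot\|^2$. The index and nullity of $\mathcal Q$ therefore equal those of the form
$$\mathcal Q(\zeta_\psi)=\langle\chi\psi,T^{-1}\chi\psi\rangle-(\lambda-1)\|\psi\|^2=\kappa\|\psi\|^2\big((1+o(1))\Gamma(\psi)-\lambda\big)$$
on $E$. This form is negative on $E_-$ and positive on $E_+$. ∎

### 3.2 Single Bubbles and Independent Wave Vectors

**Lemma 3.5 (One bubble).** *Suppose $\phi\in E_J$, and $\phi_*$ has only one minimum point on $\mathbb T_J$. Then $u$ has the asymptotics stated for $u_J$ in Theorem 3, and $\nabla w\ne0$ on $\{w=0\}$. If (ind) holds or $J=\{1,\dots,m\}$, then $u$ is nondegenerate with index $2|J|-r-1$.*

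**Proof.** Projecting (3.5) onto $E_J$ gives $\phi=-cV_J*\nu$. On $\mathbb T_J$, the measures $\nu$ converge to a point mass. So $\phi_*=-V_J/|J|$ after a translation, and this function has a nondegenerate minimum.

By (3.3), the vacuum has diameter $O(\sqrt D)$ in $\mathbb T_J$. Expand $V_J*\nu$ about the barycenter of $\nu$ and use $\min\phi=-1+O(D)$. This gives $\phi=-V_J/|J|+O(D)$ after a translation, and the estimate persists when we move the minimum of $\phi$ to the origin. For $|\theta|=O(\sqrt D)$,
$$a+\phi=-D+\frac{|\theta|^2}{2|J|}\,(1+O(D)).$$
By (3.3), the vacuum lies between two balls of radii $(1+O(\eta_0+D))\ell$, where $\ell=\sqrt{2|J|D}$. The radial derivative of $w$ is positive between them.

Now sum (3.4) over an orthonormal frame of $\mathbb T_J$. Since $\|\nabla V_J\|^2=r/2$, we get
$$\frac{\kappa r}{2}=(1+O(\eta_0+D))\,\frac{r\,|B^r|\,\ell^{r+2}}{(r+2)\,|\mathbb T_J|}.$$
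Thus $\ell=(1+O(\eta))\ell_J$, and (3.2) follows.

For the index, take
$$E_-=\{\psi\in E_J:\ \psi(0)=0,\ \nabla\psi(0)=0\},\qquad E_+=\mathbb RV_J\oplus E_{J^c}.$$
We have $\kappa\asymp\ell^{r+2}$ and $\langle\chi\rangle\asymp\ell^r$, so $\Gamma=O(\ell^2)$ on $E_-$. Restriction to $\{\theta_j=0,\ j\in J\}$ is injective on $E_+$, so $\Gamma$ is at least of order $\ell^{-2}$ there. Lemma 3.4 applies with $d=r$. ∎

Assume now (ind). We show that Lemma 3.5 always applies. Let $J$ be the set of modes present in $\phi$, and translate so that $\phi=-\sum_JA_j\cos\theta_j$ with all $A_j>0$. By (3.3),
$$\Big\{\sum A_j(1-\cos\theta_j)<D/2\Big\}\subset\{w<0\}\subset\Big\{\sum A_j(1-\cos\theta_j)<2D\Big\}.$$
So the vacuum lies between two centered boxes with side lengths comparable to $l_j=\min(1,\sqrt{D/A_j})$. Consequently
$$\langle\chi\sin^2\theta_j\rangle\asymp l_j^2\prod_{i\in J}l_i .$$
By (3.4), the left side is $(\frac12+o(1))\kappa$ for every $j\in J$. All $l_j$ are therefore comparable, and the smallest is of order $\sqrt D$. Hence every $A_j$ is bounded away from zero, and $\phi_*$ has a single minimum on $\mathbb T_J$.

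### 3.3 The Hexagonal Triad

Assume (hex), and work on the two-dimensional torus $\mathbb T_{\{1,2,3\}}$, which has area $4\sqrt3\pi^2$. Let $\theta_*=\frac{2\pi}3(1,1,1)$.

**Lemma 3.6 (Limit shapes).** *If $1+\phi_*\geq0$ and $\phi_*\in E$ contains at least two modes, then $1+\phi_*$ has at most two zeros. Up to translation, the limit $\phi_*$ in Lemma 3.3 is $-\cos\theta_j$, $-\frac13V_0$, or $\frac23V_0$.*

**Proof.** As in (2.5), write $1+\phi_*=b(s)+R(s)\cos y$, now labeling so that $A_1,A_3>0$ and $A_2\ge0$. Then $b\ge R\geq0$. The nonnegative trigonometric polynomial $b^2-R^2$ has degree exactly two, so it has at most two zeros. At such a zero $R>0$, for otherwise $b\geq0$ would vanish to second order and $R$ only to first order. Each of them thus gives exactly one zero of $1+\phi_*$.

Let $\phi_*$ be a limit with at least two modes. By (3.5), it is a negative multiple of $V_0*\nu_*$, where $\nu_*=\lim\nu$ is supported on the minima of $\phi_*$. One atom gives $-\frac13V_0$.

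Suppose there are two atoms $x_\pm$, with masses $m_\pm$. The conditions $\phi_*(x_+)=\phi_*(x_-)$ and $\nabla\phi_*(x_+)=0$ read
$$(m_+-m_-)\big(3-V_0(x_+-x_-)\big)=0,\qquad\nabla V_0(x_+-x_-)=0. \tag{3.8}$$
So $m_\pm=\frac12$. Critical points of $V_0$ satisfy $\sin\theta_1=\sin\theta_2=\sin\theta_3$. The nonzero ones are $\pm\theta_*$ and the permutations of $(\pi,\pi,0)$. The latter leave only one mode in $V_0*\nu_*$ and are excluded. In the former case we can translate so that $\{x_+,x_-\}=\{\pm\theta_*\}$, and then $\phi_*=\frac23V_0$. ∎

Hexagons, with $\phi_*=-\frac13V_0$, are covered by Lemma 3.5.

**Triangles.** Let $\phi_*=\frac23V_0$, which equals $-1+\frac16|\theta\mp\theta_*|^2+\dots$ near $\pm\theta_*$. Let $x_\pm$ be the nearby local minima of $\phi$, and put $D_\pm=-a-\phi(x_\pm)$. The measure $\nu$ lives within $O(\sqrt D)$ of $x_\pm$, with masses $m_\pm\to\frac12$. In particular $|D_\pm|\le D$.

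By (3.5), both equations (3.8) hold up to $O(\sqrt D)$. Since $\pm\theta_*$ are nondegenerate critical points of $V_0$, we obtain, after a translation,
$$m_\pm=\tfrac12+O(\sqrt D),\qquad\phi=\tfrac23V_0+O(\sqrt D).$$
By (3.3), the integral of $v$ near $x_\pm$ is a fixed multiple of $(D_\pm)_+^2$, up to $O((\eta_0+\sqrt D)D^2)$. Since $\max D_\pm=D$, both depths equal $(1+O(\eta_0+\sqrt D))D$.

So both bubbles are discs of radius $\ell=\sqrt{6D}$, up to this relative error, and the radial derivative of $w$ is positive on their boundaries. Summing (3.4) over a frame and using $\|\nabla V_0\|^2=1$ gives
$$\kappa=(1+O(\eta_0+\sqrt D))\cdot\frac{2}{4\sqrt3\pi^2}\int_{|\theta|<\ell}\frac{|\theta|^2}4\,d\theta=(1+O(\eta_0+\sqrt D))\,\frac{\ell^4}{16\sqrt3\pi}.$$

For the index, take $E_-=0$ and $E_+=\{\sum c_j\cos\theta_j+c_0\sum\sin\theta_j\}$. Consider unit vectors in $E_+$ that converge to some $\psi$. If $\psi(\theta_*)$ or $\psi(-\theta_*)$ is nonzero, then $\Gamma\to\infty$. Otherwise $c_0=0$ and $c_1+c_2+c_3=0$, so that
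$$|\nabla\psi(\pm\theta_*)|^2=\tfrac34\sum c_j^2=\tfrac32 .$$
On each inner disc, we bound the mean square from below by the variance. This gives
$$\liminf\Gamma\ge\lim\ \frac1\kappa\cdot2\cdot\frac32\cdot\frac{\pi\ell^4/4}{4\sqrt3\pi^2}=3 .$$
Lemma 3.4, with $d=2$, shows nondegeneracy and index 0.

**Fissures.** Let $\phi_*=-\cos s$. We must exclude modulated fissures and chains of small bubbles. Using (2.10), translate so that
$$\phi=-A\cos s+p(y)\cos\tfrac s2+q(y)\sin\tfrac s2,\qquad A\to1,\quad p,q\to0 .$$
Write $|p|$ and $|q|$ for the maximum norms. Pair $Pv=-\kappa\phi$ with the last two terms, and use $\kappa=(2+o(1))\langle v\rangle$, to find
$$\int p\cos\tfrac s2\,d\nu=-\big(\tfrac12+o(1)\big)|p|^2,\qquad\int q\sin\tfrac s2\,d\nu=-\big(\tfrac12+o(1)\big)|q|^2. \tag{3.9}$$

On the support of $\nu$ we have $|a+\phi|\le D$ and $s=o(1)$. For fixed $y$, the function $\phi$ has its minimum at $s_0(y)=-(\frac12+o(1))q(y)$, and $\partial_s^2\phi=1+o(1)$ nearby. Hence $|s-s_0(y)|\le3\sqrt D$ on the support. The second identity in (3.9) now gives
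$$\big(\tfrac12+o(1)\big)|q|^2\le\big(\tfrac14+o(1)\big)|q|^2+\tfrac32\sqrt D\,|q| ,$$
so $|q|=O(\sqrt D)$.

It follows that $s=O(\sqrt D)$ and $a-A+p(y)=O(D)$ on the support. Evaluating $a+\phi\geq-D$ along $s=0$ gives $a-A-|p|\ge-D$. Therefore $p(y)=-|p|+O(D)$ on the support. The first identity in (3.9) then yields $|p|=O(D)$, and so $A-a=O(D)$.

We may now assume that $p/D\to p_1$, $q/\sqrt D\to q_1$, and $(A-a)/D\to c_1$. In the variable $\xi=s/\sqrt D$, (3.3) gives the uniform limit
$$\frac vD\to\Big(c_1-p_1+\tfrac18q_1^2-\tfrac12\big(\xi+\tfrac12q_1\big)^2\Big)_+ ,$$
which has maximum 1. Let $\nu_1$ be the probability measure proportional to this limit. Its conditional mean of $\xi$, given $y$, is $-q_1(y)/2$.

Dividing the second identity in (3.9) by $D$ gives $\frac14\int q_1^2\,d\nu_1=\frac12|q_1|^2$, so $q_1=0$. The first identity then gives
$$\int p_1\,(c_1-p_1)_+^{3/2}\,dy=0 .$$
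Since $p_1$ has mean zero, this integral is negative unless $p_1=0$. Thus $p_1=0$, and the vacuum lies between two strips $|s|<(1+o(1))\ell$, with $\ell=\sqrt{2D}$.

On these strips $\partial_s\phi=s+o(\ell)$, so (3.4) gives $\kappa=(1+o(1))\,2\ell^3/(3\pi)$. In the notation of (2.10), let $E_-$ consist of the $q$-modes, and let $E_+$ be spanned by $\cos s$ and the $p$-modes. Then $\Gamma\to\frac14$ on $E_-$ and $\Gamma\to\infty$ on $E_+$.

By Lemma 3.4, the nullity is at most one. Hence $\partial_su$ and $\partial_yu$ are linearly dependent, and so are $\partial_s\phi$ and $\partial_y\phi$. Only $\partial_s\phi$ contains $\sin s$, so $\partial_y\phi=0$. The equilibrium is therefore exactly one-dimensional, and nondegenerate with index 2. Its asymptotics follow from Lemma 3.5 with $J=\{3\}$.

### 3.4 Proof of Theorem 3 — counting

Fix $\lambda>1$ close to 1. Say that an equilibrium has *type* $J$, or type $\triangle$, if $\phi$ lies within a small fixed distance of a translate of $-V_J/|J|$, or of $\frac23V_0$.

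In cases (i) and (ii), we have shown that every nonconstant equilibrium has one of the listed types. In case (iii), we consider only the type $J=\{1,\dots,m\}$, to which Lemma 3.5 applies if the fixed distance is small enough. In all cases the actual distance tends to zero as $\lambda\downarrow 1$. So the solutions $(\tau,\phi)$ of one type form a compact and relatively open subset of all solutions. They are nondegenerate, and $\{w=0\}$ is a null set.

*The number of translation orbits of each type does not depend on $\tau$.* Let $(\tau_0,\phi_0)$ be such a solution. Take $\phi',\phi''\to\phi_0$ and $\tau\to\tau_0$, and set
$$\psi=\frac{\phi'-\phi''}{\|\phi'-\phi''\|},\qquad\zeta=\frac{U_\tau(\phi')-U_\tau(\phi'')}{\|\phi'-\phi''\|}.$$
Then $\zeta$ is bounded and has mean zero. It satisfies
$$\zeta=\beta\,(c+\psi+\tau K_\perp\zeta),$$
where $c$ is a constant and $0\le\beta\le1$ is a difference quotient of the positive part. Because $\{w=0\}$ is null, $\beta\to1-\chi$ in measure.

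Since $K_\perp$ is compact, along subsequences $\psi\to\psi_0$ and $\zeta\to L\psi_0$ strongly. Here $L\psi_0$ is the unique element of $\mathcal H$ with $\Pi(1-\tau_0K_\perp)L\psi_0=\Pi\psi_0$. This shows that $\nabla\mathcal F_\tau$ is strictly differentiable in $\phi$ at $(\tau_0,\phi_0)$, with symmetric derivative $1/\lambda-PL$.

If $\psi$ lies in the kernel of this derivative, then $L\psi$ lies in the kernel of $\mathcal Q$, so $\psi=\lambda PL\psi$ is tangent to the orbit of $\phi_0$. The derivative is thus invertible on the normal space $N$ of that orbit. The implicit function theorem, in its contraction form, gives a locally unique critical point of $\mathcal F_\tau$ restricted to $\phi_0+N$, continuous in $\tau$. By translation invariance, it is a critical point of $\mathcal F_\tau$. Every nearby orbit meets this slice near $\phi_0$. Together with compactness, this shows that the number of orbits is finite and locally constant in $\tau$.

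*The count at $\tau=0$.* Under (hex), the equation in the phase variables is that of Theorem 2, so there is one orbit of each type.

Under (ind), the shape $V_J$ solves (2.3) by symmetry. Conversely, translate a solution of type $J$ so that $\phi=\sum_JA_j\cos\theta_j$, with $A_j\approx1/|J|$ and $h\approx-1$. Take two indices in $J$, say 1 and 2, and apply (2.7) with the other phases frozen. The effective level is
$$h-\sum_{j\in J\setminus\{1,2\}}A_j\cos\theta_j .$$
It is always negative, and it exceeds $-A_1-A_2$ on a set of positive measure. So (2.3) and Lemma 2.2(i) give $A_1=A_2$. By (2.2), there is exactly one orbit of type $J$.

For (iii), let $\mathcal B$ be a small closed ball about $(\frac1m,\dots,\frac1m)$ in the hyperplane $\sum A_j=1$. For $A\in\mathcal B$, put $\phi_A=-\sum A_j\cos\theta_j$, determine $h$ from (2.2), and set $v_A=(h-\phi_A)_+$. As $\lambda\downarrow1$, we have $h\to-1$, and $v_A$ concentrates at $\theta=0$, uniformly in $A$. Therefore the continuous map
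$$A\mapsto\big(\langle v_A\cos\theta_j\rangle/\langle v_AV_0\rangle\big)_{j}$$
sends $\mathcal B$ into itself, and it has a fixed point by Brouwer's theorem. There $Pv_A$ is a multiple of $\phi_A$, since $v_A$ is even. This is equivalent to (2.3). So at least one orbit exists at $\tau=0$, and hence at $\tau=1$. ∎

## 4 Diffusive Corrections: No Mixed Modes

We add $\varepsilon\Delta u$ to the right side of (1.1) and return to the two minimal potentials. A smooth positive steady state of mean one makes $\varepsilon\log u+u-Ku$ constant, as one sees by testing the equation with this function. Thus
$$u=f(a+\phi),\qquad\phi=\lambda Pu,$$
where $f$ is the inverse of $u\mapsto u+\varepsilon\log u$. Note that $f''=\varepsilon f/(f+\varepsilon)^3>0$.

**Theorem 4 (Symmetry with noise).** *Up to translation, every such steady state is a function of one $\cos\theta_j$, or of $V_0$, in each of the following cases:*

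*(i) on the hexagonal lattice, for all $\varepsilon>0$ and all $\lambda>0$;*

*(ii) on the square lattice, for $\lambda\le\bar\lambda$ and $0<\varepsilon<\varepsilon_0(\bar\lambda)$, where $\bar\lambda<2$ is arbitrary.*

**Proof.** (i) By Taylor's formula, $f(a+\phi)$ is an affine function of $\phi$ plus
$$\int_{\min\phi}^{\max\phi}f''(a+h)\,(\phi-h)_+\,dh .$$
For any other shape, Proposition 2.3 gives $\psi\in E$ with $\psi\perp\phi$ and $\langle u,\psi\rangle>0$. This contradicts $\phi=\lambda Pu$.

(ii) Suppose there are steady states with $\varepsilon\to0$ and positive amplitudes $A_1\neq A_2$. The functions $\phi$ are bounded. So are the constants $a$, since $a+\phi=1$ wherever $u=1$. A subsequence converges to an equilibrium $(a_*+\phi_*)_+$ with $\lambda<2$. By (2.1) and Theorem 1, $a_*>0$.

Let $Y(R)$ be the average of $f'(a+R\cos y)\sin^2y$ over $y$. By (2.7), $\int_0^\pi Y(R(s))\cos s\,ds=0$, so $Y$ cannot be strictly decreasing. Hence there is $R\in(0,A_1+A_2)$ with
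$$\pi Y'(R)=\int_{-1}^1f''(a+R\xi)\,\xi\sqrt{1-\xi^2}\,d\xi\ge0 .$$
We may assume $R\to R_*$. The function $f''$ is strictly decreasing where $f>\varepsilon/2$. So $R_*<a_*$ would make the integral negative.

Suppose $R_*\ge a_*$. We have $\varepsilon^{-1}f''(z)\to z^{-2}$, locally uniformly for $z>0$. The integral over $\xi>0$ is therefore $O(\varepsilon)$. By Fatou's lemma, the integral over $\xi<0$, divided by $\varepsilon$, tends to $-\infty$, because
$$\int_{-a_*/R_*}^0(a_*+R_*\xi)^{-2}\,|\xi|\sqrt{1-\xi^2}\,d\xi=\infty .$$
This is again a contradiction. ∎

**Remark 4.1 (Other diffusions).** Part (i) uses only $f''>0$, so it also covers purely linear diffusion, where $f$ is an exponential. Secondary branches of lower symmetry, which do occur in the general theory on the hexagonal lattice [10], are absent for all these models.

**Remark 4.2 (Elliptical bubbles).** The exclusion of elliptical bubbles in [1, §3.1] rests on an integral that was checked numerically to be nonzero. Take $g=\log(1+\cdot)$, $A_3=0$, and $A_1+A_2<1$ in (2.7). Up to a nonzero factor, the integral becomes
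$$(A_1^2-A_2^2)\Big\langle\frac{\cos s}{1+\sqrt{1-R(s)^2}}\Big\rangle .$$
The average is positive, since $R$ increases with $\cos s$.

## 5 Comparison with Weaker Notions of Steady State

A continuous $u\in\mathcal M$ is stationary for (1.1) if $u-Ku$ is constant on each component of $\{u>0\}$; compare [5]. The problem posed in [1] asks for a single constant, but imposes no inequality in the vacuum. In the following situations these relaxations add no solutions.

**Proposition 5.1.** *Let $u\in\mathcal M$ be continuous. Then (1.2) holds in each of the following cases.*

*(i) $V$ is one of the two planar minimal potentials, $\lambda$ is arbitrary, and $u-Ku$ is constant on $\{u>0\}$.*

*(ii) $V\in C^2$ satisfies (ind) or (hex), the $k_j$ are primitive in the dual lattice, $\lambda>1$ is close to 1, and $u-Ku$ is constant on each component of $\{u>0\}$.*

**Proof.** (i) With $\phi=\lambda Pu$, we have $u=\phi-h$ on $\{u>0\}$, which is a union of components of $\{\phi>h\}$. The latter set is connected if at most two modes are present.

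Otherwise, by (2.5), its components correspond to those of $\{s: b+R>0\}$. Their endpoints are zeros of $b^2-R^2$, which has degree two, and a shared endpoint is a double zero. So there are at most two components. Suppose there are two, and that $u$ occupies only the one lying over the arc $X$. Since $\langle u\sin(s-\gamma)\rangle=0$, the arc $X$ contains $\gamma$ or $\gamma+\pi$.

If $\sin\gamma=0$, then $b+R$ is a concave function of $\cos s$. Its positivity set contains $0$ or $\pi$ and is therefore connected, a contradiction.

If, say, $\sin\gamma>0$, take $\gamma+\xi\in X$ with $0<\xi<\pi$. The subarc of $X$ that joins this point to $\gamma$ or $\gamma+\pi$ reflects into $\{b+R>0\}$, so $\gamma-\xi\in X$. The integrand in (2.6), with $M$ replaced by $1_XM$, is thus still nonpositive, and it must vanish. This forces $b\ge R$ on $X$, hence $R=0$ at both endpoints of $X$. But $R$ has at most one zero.

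(ii) Consider a sequence with $\lambda\downarrow1$. The functions $u$ are uniformly Lipschitz, with $\nabla u=1_{u>0}\nabla Ku$. Hence $\|\nabla u\|^2=\langle\nabla u,K\nabla u\rangle$, which gives
$$(1-\sigma)\|\nabla P_\perp u\|^2\le(\lambda-1)\|\nabla Pu\|^2 .$$
Along a subsequence, $u\to1+\phi_*\geq0$ uniformly and $Ku\to\phi_*$ in $C^2$, with $\phi_*\in E$.

The zero set of $1+\phi_*$ either has codimension at least two, or is a level set of one phase; under (hex) this is Lemma 3.6. Its complement is connected, since the $k_j$ are primitive. So $\{\phi_*\ge-\frac12\}$ eventually lies in a single component of $\{u>0\}$. Let $\rho$ be the constant on that component, and put $w=\rho+Ku$.

Any other component of $\{u>0\}$, or of $\{w>0\}$, would contain a local maximum of $Ku$ in $\{\phi_*<-\frac12\}$. Choose an inner product in which all $k_j$ have length one. The associated Laplacian satisfies $\Delta Ku\to-\phi_*>\frac12$ on this set, so there is no such maximum. Thus $u=w_+$. ∎

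## 6 Discussion

For the square and hexagonal minimal potentials, the equilibria form exactly the branches found in [1]. The only secondary bifurcation is the vertical branch at $2\mu_*$ on the square lattice. Near onset, higher harmonics of the potential change neither the number of equilibria, nor their Morse indices, nor the leading-order size of the vacuum. The reason is (3.7): these harmonics act only through the small vacuum region.

Several questions remain open.

- For general potentials our results are local in $\mu$, and higher harmonics may create secondary bifurcations further away.
- For other resonant sets of wave vectors, such as those of the face- and body-centered cubic lattices, Theorem 3(iii) provides one branch but no count.
- Far from onset on the hexagonal lattice, we have not classified stationary states that fill two clusters to different levels. Such states violate (1.2), so they are neither local energy minimizers in $L^2$ nor limits of steady states with vanishing noise.
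- Morse indices refer to perturbations with the given periods, and we have not addressed convergence of time-dependent solutions.
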